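\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}

\title{Binomial Recurrences with the Laurent Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the binomial recurrences of every order that have the Laurent property with generic coefficients. The criterion is a single identity between polynomials in one variable, and no seed, quiver or mutuality condition is assumed. The same criterion governs arbitrary coefficients, and in particular constant ones, if the binomial involves all the intermediate variables or if two explicit polynomials have no common positive root. In the second case, the Laurent binomials are exactly the flip-symmetric binomials of Alman, Cuenca and Huang. Flip-symmetry is not necessary in general: in order $13s$, we construct Laurent binomials with exponentially many supports that are not flip-symmetric.
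\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper asks which recurrences of the form
\begin{equation}\label{constant}
x_mx_{m+n}=\alpha\prod_{a_i>0}x_{m+i}^{a_i}+\beta\prod_{a_i<0}x_{m+i}^{-a_i},\qquad m=0,1,2,\ldots,
\end{equation}
with $(a_1,\ldots,a_{n-1})\in\Z^{n-1}$, produce only Laurent polynomials in $x_0,\ldots,x_{n-1}$. The best known examples are Somos-4, Somos-5 and, more generally, the two-term Gale--Robinson recurrences
\[x_mx_{m+n}=\alpha x_{m+p}x_{m+n-p}+\beta x_{m+q}x_{m+n-q}.\]
Fomin and Zelevinsky \cite{fz} derived the Laurent property of these, and of many other recurrences, from a general sufficient condition.

Fordy and Marsh \cite{fm} classified the quivers of period 1. These give the recurrences \eqref{constant} with $a_i=a_{n-i}$ for all $i$. Mizuno \cite{mi} recovered this result from a polynomial identity that characterizes the systems of recurrences arising from cluster algebras. Alman, Cuenca and Huang \cite{ach} went beyond cluster algebras by using the LP algebras of Lam and Pylyavskyy \cite{lp}. They encoded binomial seeds by double quivers, and classified the double quivers of period 1 that satisfy a mutuality condition. These give the \emph{flip-symmetric} binomials, for which $a_i$ and $a_{n-i}$ have the same sign for all $i$.

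Each of these theorems classifies the recurrences that come from a prescribed kind of seed. None of them shows that any other recurrence fails to be Laurent. Necessary and sufficient conditions for the Laurent property are known for $n=2$, by work of Speyer and Hone (see \cite{ho}), and for the coefficients of particular equations, such as the Hirota--Miwa equation \cite{ma}. We are not aware of such conditions on the exponents in arbitrary order.

Here we start from the Laurent property itself, and we allow $\alpha$ and $\beta$ to depend on $m$. For generic coefficients, we obtain a classification with no hypothesis on the binomial: the Laurent property can hold if and only if a certain polynomial identity has a solution, which we call a \emph{certificate}. The same identity classifies the binomials that generate periodic binomial seeds, mutual or not.

For arbitrary coefficients, including $\alpha=\beta=1$, we prove the same classification outside an explicit exceptional class, which remains open (Remark \ref{open}). In particular, a Laurent recurrence \eqref{constant} must be flip-symmetric unless the polynomials
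\[1+t^n-\sum_{a_i>0}a_it^i\qquad\text{and}\qquad 1+t^n-\sum_{a_i<0}|a_i|t^i\]
have a common positive root. When they have one, new examples appear. For instance, the recurrence
\begin{equation}\label{thirteen}
x_0x_{13}=\alpha\, x_1x_3^3x_4^2x_7^{10}x_8^7x_{11}^3+\beta\, x_2^3x_5^7x_6^{10}x_9^2x_{10}^3x_{12},
\end{equation}
written here for $m=0$, is Laurent for all $\alpha$ and $\beta$.

Section \ref{prelim} recalls the seed generated by a binomial, defines certificates, and gives an algorithm for finding them. Section \ref{results} states the results. In Section \ref{sufficient}, we show that a certificate gives a periodic seed and a Laurent recurrence. In Section \ref{necessary}, we prove the converse statements. Section \ref{examples} constructs the new families and discusses two further examples.

\section{Binomials, Seeds and Certificates}\label{prelim}

\subsection{Binomial recurrences}

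Fix $n\geq2$ and a nonzero vector $(a_1,\ldots,a_{n-1})\in\Z^{n-1}$. Let $L=\{i:a_i>0\}$ and $R=\{i:a_i<0\}$, and put
\[A_+=\sum_{i\in L}a_it^i,\qquad A_-=\sum_{i\in R}|a_i|t^i,\qquad U_\pm=1+t^n-A_\pm,\]
\[A=A_+-A_-=U_--U_+.\]
For a polynomial $f=\sum f_it^i$ with integer coefficients, we write $x^f=\prod x_i^{f_i}$. Throughout the paper, $P$ denotes the binomial $M_++M_-$, where $M_\pm=x^{A_\pm}$. It is \emph{flip-symmetric} if $L=n-L$ and $R=n-R$.

Let $\alpha_m,\beta_m$, for $m\geq0$, be nonzero elements of a field $\K$ of characteristic $0$. Starting from indeterminates $x_0,\ldots,x_{n-1}$, we consider the recurrence
\begin{equation}\label{rec}
x_mx_{m+n}=\alpha_m\,x^{t^mA_+}+\beta_m\,x^{t^mA_-},\qquad m=0,1,2,\ldots
\end{equation}
By induction, any $n$ consecutive terms generate $\K(x_0,\ldots,x_{n-1})$, so they are algebraically independent over $\K$.

\begin{df}
The recurrence \eqref{rec} has the \emph{Laurent property} if $x_\ell\in\K[x_m^{\pm1},\ldots,x_{m+n-1}^{\pm1}]$ whenever $\ell\geq m\geq0$. Its coefficients are \emph{generic} if, for each $m$, the $2n$ elements $\alpha_j,\beta_j$ with $m\leq j<m+n$ are algebraically independent over $\Q$.
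\end{df}

For constant coefficients, it is enough to test the Laurent property at $m=0$.

\subsection{The generated seed}

We recall a construction from \cite[\S2.3]{ach}, which goes back to \cite{fz}. Suppose that $P$ is irreducible. To \emph{downshift} a polynomial is to lower the index of every variable by $1$. Let $P_0=P$, and let $P_{n-1}$ be the downshift of $P$.

Given $P_i$ with $i>0$, define $\tau(P_i)$ as follows. If $P_i$ does not involve $x_0$, downshift it. Otherwise:
\begin{enumerate}
\item Substitute $(P|_{x_i=0})/x_n$ for $x_0$ in $P_i$.
\item Remove all factors shared with $P|_{x_i=0}$.
\item Multiply by the Laurent monomial that makes the result a polynomial divisible by no variable, and downshift.
\end{enumerate}
Setting $P_{i-1}=\tau(P_i)$ for $i=n-1,\ldots,2$ gives the exchange polynomials of the \emph{seed generated by $P$}. This seed has \emph{pseudoperiod 1} if $\tau(P_1)=P$. It \emph{corresponds to a double quiver} if every $P_i$ is a sum of two monomials.

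The exchange Laurent polynomial $\widehat P_0$ of \cite{lp} equals $P_0$ exactly when no $P_i$ with $i>0$ divides $P|_{x_i=0}$. In that case $\tau$ describes LP mutation, and pseudoperiod 1 is the same as period 1 \cite[\S2.3]{ach}. This always applies if $P$ involves all of $x_1,\ldots,x_{n-1}$, since each $P|_{x_i=0}$ is then a monomial.

\subsection{Certificates}

\begin{df}
A \emph{syzygy} is a pair $(f,g)\in\Q[t]^2$ with
\[f\,U_-=g\,U_+.\]
A \emph{certificate} for $P$ is a syzygy with $f_0=1$ such that $f$ is supported on $\{0,n\}\cup(n-L)$ and $g$ is supported on $\{0,n\}\cup(n-R)$.
\end{df}

\begin{exam}\label{basic}
The syzygy $(U_+,U_-)$ is a certificate if and only if $P$ is flip-symmetric. For $n=3$, the binomial $x_1^2+x_2^2$ is not flip-symmetric, but it has the certificate $(1-2t^2-t^3,\ 1+2t-t^3)$.
\end{exam}

\begin{rem}
For a single recurrence, Mizuno's identity \cite{mi} says that $(t^nU_+(1/t),\,t^nU_-(1/t))$ is a syzygy. Our definition keeps the supports of these two polynomials and lets their coefficients vary.
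\end{rem}

The polynomials $U_\pm$ are distinct and monic of degree $n$, and have constant term $1$. This gives the following fact, which we use often:
\begin{equation}\label{ends}
\parbox{0.8\textwidth}{In a nonzero syzygy, $f$ and $g$ have the same lowest term and the same highest term, and these two terms have different degrees.}
\end{equation}

Call an index $0<j<n$ \emph{free} if $a_{n-j}=0$. This means that $x_n$ does not appear on the right side of \eqref{rec} for $m=j$. A syzygy of degree at most $n$ is \emph{admissible} if $f_j=0$ whenever $n-j\in R$, and $g_j=0$ whenever $n-j\in L$. By \eqref{ends}, the degree of a nonzero admissible syzygy is either $n$ or a free index. A certificate is an admissible syzygy with $f_0=1$ that vanishes at all free indices. In particular, it has degree $n$.

A \emph{sign vector} is an element $\eta\in\{+,-\}^{n-1}$ with $\eta_j=-$ whenever $n-j\in L$, and $\eta_j=+$ whenever $n-j\in R$. Equivalently, no $t^jU_{\eta_j}$ has a term in $t^n$. Hence we can form the abelian group
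\[\Lambda_\eta=\Big(\bigoplus_{0<i<2n,\ i\neq n}\Z t^i\Big)\Big/\big\langle t^jU_{\eta_j}:0<j<n\big\rangle.\]
Since $t^jU_{\eta_j}=t^j+\cdots+t^{n+j}$, each of the lists $t,\ldots,t^{n-1}$ and $t^{n+1},\ldots,t^{2n-1}$ is a basis of $\Lambda_\eta$. We also define $B_1=A$ and, for $0<j<n$,
\begin{equation}\label{algorithm}
b_j=\text{the coefficient of $t^j$ in }B_j,\qquad B_{j+1}=B_j-b_jt^jU_{\eta_j}.
\end{equation}
Thus $B_j$ involves only the powers $t^i$ with $j\leq i<n+j$ and $i\neq n$.

A syzygy of degree $k\leq n$ is \emph{adapted to $\eta$} if $f_0=1$ and, for $0<j<k$,
\begin{equation}\label{adapted}
f_j=0\ \text{ if }\eta_j=+,\qquad g_j=0\ \text{ if }\eta_j=-.
\end{equation}
A certificate is adapted to every sign vector.

\begin{lem}\label{linear}
Let $\eta$ be a sign vector.
\begin{enumerate}
\item Let $1\leq k\leq n$. If $t^kA$ lies in the $\Q$-span of $A$ and the $t^jU_{\eta_j}$ with $0<j<k$, then there is a syzygy of degree $k$ adapted to $\eta$.
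\item If a syzygy of degree $n$ is adapted to $\eta$, then $g_j-f_j=b_j$ for $0<j<n$, $B_n=-f_nt^nA$, and $f_n=g_n=\pm1$.
\item $P$ has a certificate if and only if $b_j=0$ for all free $j$ and $B_n=\pm t^nA$. The certificate is then unique and has integer coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
If $f$ and $g$ have degree at most $k$ and satisfy $f_0=g_0$, $f_k=g_k$ and \eqref{adapted}, then
\begin{equation}\label{expand}
fU_--gU_+=f_0A+f_kt^kA-\sum_{0<j<k}(g_j-f_j)\,t^jU_{\eta_j}.
\end{equation}
(1) By \eqref{expand}, there is a syzygy of degree $k$ satisfying \eqref{adapted}. By \eqref{ends}, its lowest term has degree $0$. We divide by $f_0$.

(2) The $b_j$ are the only numbers for which $A-\sum b_jt^jU_{\eta_j}$ is divisible by $t^n$. So \eqref{expand} gives the first two claims. It also gives $A=-f_nt^nA$ in $\Lambda_\eta\otimes\Q$. The two bases of $\Lambda_\eta$ show that each of $A$ and $t^nA$ is $\gcd(a_1,\ldots,a_{n-1})$ times a primitive vector. Hence $f_n=\pm1$.

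(3) Necessity, uniqueness and integrality follow from (2). Conversely, if the conditions hold with $B_n=-\kappa t^nA$, then \eqref{expand} shows that
\[f=1-\sum_{n-j\in L}b_jt^j+\kappa t^n,\qquad g=1+\sum_{n-j\in R}b_jt^j+\kappa t^n\]
is a certificate.
\end{proof}

\section{Statements of results}\label{results}

The first subsection contains the classification theorems, and the second contains the new families. The proofs occupy the rest of the paper.

\subsection{Classification theorems}

\begin{thm}\label{main}
For every $n\geq2$ and every binomial $P$, the following are equivalent.
\begin{enumerate}
\item The recurrence \eqref{rec} has the Laurent property for some generic coefficients.
\item The term $x_{2n}$ is a Laurent polynomial in $x_0,\ldots,x_{n-1}$ for some generic coefficients.
\item $P$ has a certificate.
\end{enumerate}
If $P$ is irreducible, they are also equivalent to the following.
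\begin{enumerate}
\setcounter{enumi}{3}
\item The seed generated by $P$ has pseudoperiod 1 and corresponds to a double quiver.
\end{enumerate}
\end{thm}

To treat prescribed coefficients, we need two more terms.

\begin{df}
The binomial $P$ is \emph{resonant} if $U_+$ and $U_-$ have a common positive real root. It is \emph{degenerate} if it has a nonzero admissible syzygy of degree less than $n$.
\end{df}

\begin{thm}\label{coeffthm}
Let $P$ be a binomial, and let $\alpha_m,\beta_m$ be nonzero coefficients.
\begin{enumerate}
\item Suppose that $P$ has a certificate $(f,g)$ and that
\begin{equation}\label{coeff}
\prod_{j=0}^n\alpha_{m+j}^{\,g_j}=\prod_{j=0}^n\beta_{m+j}^{\,f_j}\qquad\text{for all }m\geq0.
\end{equation}
Then \eqref{rec} has the Laurent property. The Laurent polynomials have coefficients in the ring generated by the $\alpha_m^{\pm1}$ and $\beta_m^{\pm1}$.
\item Conversely, suppose that \eqref{rec} has the Laurent property. If the coefficients are generic, or $P$ is nonresonant, or $P$ is nondegenerate, then $P$ has a certificate and \eqref{coeff} holds.
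\item A nonresonant binomial has a certificate if and only if it is flip-symmetric.
\end{enumerate}
\end{thm}

\begin{cor}\label{constantcor}
Consider \eqref{constant} with nonzero constants $\alpha,\beta$, and let $d_\pm=\deg M_\pm$.
\begin{enumerate}
\item If $P$ is nonresonant, then \eqref{constant} has the Laurent property if and only if $P$ is flip-symmetric and $\alpha^{2-d_-}=\beta^{2-d_+}$. This applies whenever $\min(d_+,d_-)\leq1$.
\item Fix sets $L,R$ that are not flip-symmetric, and fix all the nonzero exponents but one. Then at most two values of the remaining exponent give the Laurent property for some $\alpha,\beta$.
\item If $P$ involves all of $x_1,\ldots,x_{n-1}$, then \eqref{constant} has the Laurent property if and only if $P$ has a certificate and $\alpha^{g(1)}=\beta^{f(1)}$. If moreover $P$ is irreducible and $\alpha=\beta=1$, this happens if and only if $P$ generates a period 1 seed.
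\end{enumerate}
\end{cor}

\begin{rem}\label{open}
The converse in Theorem \ref{coeffthm} leaves out one case: the coefficients are not generic, and $P$ is both resonant and degenerate. The converse is false in that case, as Section \ref{jumping} shows, and we do not classify the exceptions.
\end{rem}

\subsection{Families of Laurent binomials}

\begin{thm}\label{families}
Let $s\geq1$, $n=13s$ and $T=t^s$. Let $c=\sum_{|i|<s/4}c_it^i$ have nonnegative integer coefficients, with $c_0\geq2$ and $c_i=0\Longleftrightarrow c_{-i}=0$. Then
\begin{align*}
A_+&=T+(c+1)(T^3+T^{11})+(c^2-2)T^4\\
&\qquad+(c^2+2c+2)T^7+(c^2+2c-1)T^8,\\
A_-&=T^{12}+(c+1)(T^{10}+T^{2})+(c^2-2)T^9\\
&\qquad+(c^2+2c+2)T^6+(c^2+2c-1)T^5
\end{align*}
define an irreducible binomial that has a certificate and is not flip-symmetric. The recurrence \eqref{constant} has the Laurent property for all nonzero $\alpha,\beta$. These binomials realize $2^{\lfloor(s-1)/4\rfloor}$ different pairs $(L,R)$, each infinitely often.
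\end{thm}

For example, $s=1$ and $c=2$ give \eqref{thirteen}.

\begin{rem}
Theorem 3.5 of \cite{ach} states that a binomial generates a period 1 seed corresponding to a double quiver if and only if it is flip-symmetric. The proof there treats mutual double quivers whose matrix is itself periodic. A seed, however, determines each row of that matrix only up to sign, and as a statement about seeds the ``only if'' part fails. The binomial $x_1^2+x_2^2$, which appears in \cite[Theorem 3.3]{ach}, is one counterexample, and Theorem \ref{families} with $s=1$ gives infinitely many. Theorem \ref{main} supplies the correct condition.
\end{rem}

\section{Binomials with a certificate}\label{sufficient}

\subsection{Certificates and double quivers}

For a nonzero $B\in\Z[t]$, let $[B]=x^{B'}+x^{B''}$, where $B'$ and $B''$ have nonnegative coefficients and disjoint supports, and $B=B'-B''$. The binomial $[B]$ determines $B$ up to sign, and $P=[A]$.

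\begin{prop}\label{seeds}
An irreducible binomial $P$ has a certificate if and only if its seed has pseudoperiod 1 and corresponds to a double quiver. In that case, $P_{n-j}=[t^{-j}B_j]$ for $1\leq j\leq n$.
\end{prop}

\begin{proof}
Fix a sign vector $\eta$. We have $P_{n-1}=[t^{-1}B_1]$. Suppose that $P_{n-j}=[t^{-j}B_j]$ for some $j<n$, so that $x_0$ has exponent $|b_j|$ in $P_{n-j}$.

If $j$ is not free, then $P|_{x_{n-j}=0}=M_{\eta_j}$. The substitution in $\tau$ replaces $x_0$ by $x_0\,x^{-U_{\eta_j}}$, so $\tau(P_{n-j})=[t^{-j-1}B_{j+1}]$. The same formula holds if $j$ is free and $b_j=0$, since $\tau$ is then a downshift.

If $j$ is free and $b_j\neq0$, write $P_{n-j}=x_0^{|b_j|}M+M'$ with monomials $M,M'$. Up to a monomial factor, the substitution gives $P^{|b_j|}M+x_n^{|b_j|}M'$, which is coprime to $P$. So $\tau(P_{n-j})$ has $|b_j|+2\geq3$ terms.

Thus $P_{n-1},\ldots,P_1,\tau(P_1)$ are all binomials if and only if $b_j=0$ for all free $j$. In that case, $\tau(P_1)=P$ if and only if $B_n=\pm t^nA$. Now apply Lemma \ref{linear}(3).
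\end{proof}

\subsection{A multiplicative identity}

For arbitrary nonzero coefficients, put
\[\theta_m=\alpha_mx^{-t^mU_+},\qquad\theta'_m=\beta_mx^{-t^mU_-},\qquad y_m=\frac{\theta_m}{\theta'_m}=\frac{\alpha_m}{\beta_m}\,x^{t^mA}.\]
The recurrence says that $\theta_m+\theta_m'=1$. Let $(f,g)$ be a certificate, and let $\kappa=f_n=g_n=\pm1$. Since $fU_-=gU_+$, all the $x_i$ cancel in the product $\prod_j\theta_j^{g_j}(\theta'_j)^{-f_j}$. This product therefore equals $\gamma=\prod_{j=0}^n\alpha_j^{g_j}\beta_j^{-f_j}$, and so
\begin{equation}\label{ysystem}
y_0\,y_n^{\kappa}=\gamma\prod_{n-j\in L}(1-\theta_j)^{f_j}\prod_{n-j\in R}(1-\theta_j')^{-g_j}.
\end{equation}
Each $\theta_j$ or $\theta_j'$ on the right is a constant times a Laurent monomial in $x_1,\ldots,x_{2n-1}$ in which $x_n$ has a positive exponent.

When $a_i=a_{n-i}$ for all $i$, equation \eqref{ysystem} is the familiar Y-system of a period 1 quiver, and conditions of the type \eqref{coeff} are known in that setting; see \cite{hi,mi}.

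\subsection{Proof of Theorem \ref{coeffthm}(1)}

We cannot simply quote the Laurent phenomenon for LP algebras, because $P$ may be reducible and $\widehat P_0$ may differ from $P_0$ (Section \ref{galerobinson}). We use instead a coprimality argument of the kind introduced by Hickerson; see \cite[\S2]{hhkq}.

Assume first that $\alpha_0,\ldots,\alpha_{n-1}$ and all the $\beta_m$ are indeterminates, and let $S$ be their Laurent polynomial ring over $\Z$. Define the remaining $\alpha_m$ by \eqref{coeff}. Since $g_0=1$ and $g_n=\pm1$, the ring $S$ is also the Laurent polynomial ring in the $\beta$'s and any $n$ consecutive $\alpha$'s. So these coefficients are generic, and the statements below remain true when all indices are shifted. Put $\LL_m=S[x_m^{\pm1},\ldots,x_{m+n-1}^{\pm1}]$.

\emph{Step 1: $x_n$ is prime in $\LL_0$, and $x_{n+1},\ldots,x_{2n-1}$ lie in $\LL_0$ and are not divisible by $x_n$.}

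Up to a unit, $x_n$ equals $\alpha_0+\beta_0x^{-A}$. So it is prime, and reduction modulo $x_n$ is the substitution $\alpha_0\mapsto-\beta_0x^{-A}$.

For $0<j<n$, the recurrence writes $x_{n+j}$ as a polynomial in $x_n$ with coefficients in $\Z[x_1^{\pm1},\ldots,x_{n-1}^{\pm1},\alpha_1,\beta_1,\ldots,\alpha_j,\beta_j]$. Its constant term is nonzero, by induction on $j$. Indeed, at least one monomial on the right side of \eqref{rec} has a nonzero constant term, and $\alpha_j,\beta_j$ do not occur in the earlier terms. The constant term does not involve $\alpha_0$, so it remains nonzero modulo $x_n$.

\emph{Step 2: $x_{2n}$ lies in $\LL_0$ and is not divisible by $x_n$.}

Let $F=\Q(x_j,\alpha_j,\beta_j:0<j<n)$, and let $\OO$ be the localization of $F[x_n]$ at $(x_n)$. It is a subring of $(\LL_0)_{(x_n)}$, and $x_{n+1},\ldots,x_{2n-1}$ are units in it. Since $\gamma=1$, equation \eqref{ysystem} gives $y_n=y_0^{-\kappa}(1+x_nr)$ with $r\in\OO$.

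Also $1+y_0^{-\kappa}=ux_0x_n$, where $u=1/(\beta_0M_-)$ if $\kappa=-1$ and $u=1/(\alpha_0M_+)$ if $\kappa=1$. Hence
\[x_{2n}=\beta_nx^{t^nA_-}\,\frac{1+y_n}{x_n}=\beta_nx^{t^nA_-}\big(ux_0+y_0^{-\kappa}r\big).\]
Modulo $x_n$, the last factor becomes $\pm x_0/(\beta_0M_-)-\bar r$ with $\bar r\in F$. This is nonzero, because $\bar r$ does not involve $x_0$. So $x_{2n}$ is a unit of $(\LL_0)_{(x_n)}$. Since $x_nx_{2n}\in\LL_0$, the claim follows.

\emph{Step 3: $x_\ell\in\LL_m$ for all $\ell\geq m$.}

We use induction on $\ell-m$, and may take $m=0$ and $\ell>2n$. By induction and Steps 1 and 2,
\[x_\ell\in\LL_1\cap\LL_{n+1}\subseteq\LL_0[x_n^{-1}]\cap(\LL_0)_{(x_n)}=\LL_0.\]

Finally, any coefficients satisfying \eqref{coeff} are the images of these under a homomorphism $S\to\K$. The specialized Laurent polynomials satisfy \eqref{rec} and have the right initial values. No term of the specialized recurrence is zero, so by induction they are its terms. \qed

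\section{Classification of Laurent binomials}\label{necessary}

In Sections \ref{reduction}--\ref{arbitrary}, we assume that $x_{2n}$ is a Laurent polynomial in $x_0,\ldots,x_{n-1}$. We may also assume that $\K$ is algebraically closed.

\subsection{Reduction modulo a factor of $x_n$}\label{reduction}

Let $e=\gcd(a_1,\ldots,a_{n-1})$, and choose $\zeta$ with $\zeta^e=-\beta_0/\alpha_0$. Then $\pi=x^{A/e}-\zeta$ divides $x_n$. Completing $A/e$ to a basis of the lattice of exponents identifies
\[\mathcal R=\K[x_1^{\pm1},\ldots,x_{n-1}^{\pm1}]/(\pi)\]
with a Laurent polynomial ring in $n-2$ variables. A monomial $x^B$ becomes a constant in $\mathcal R$ if and only if $B\in\Q A$.

The terms $x_1,\ldots,x_{2n-1}$ are always Laurent polynomials. Let $z_i$ be the residue of $x_i$ modulo $\pi$. Then $z_n=0$ and
\begin{equation}\label{zrec}
z_jz_{n+j}=\alpha_jz^{t^jA_+}+\beta_jz^{t^jA_-}\qquad(0<j<n),
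\end{equation}
so all these residues lie in $\mathcal R$. Our assumption on $x_{2n}$ gives
\begin{equation}\label{vanish}
\alpha_nz^{t^nA_+}+\beta_nz^{t^nA_-}=0.
\end{equation}

\begin{lem}\label{gamma}
If $P$ has a certificate and $z_{n+1},\ldots,z_{2n-1}$ are nonzero, then \eqref{coeff} holds for $m=0$.
\end{lem}

\begin{proof}
Reduce \eqref{ysystem} modulo $\pi$. The right side becomes $\gamma$. Both $y_0$ and $y_n$ become $-1$, the latter by \eqref{vanish}. So $\gamma=1$.
\end{proof}

\subsection{Generic coefficients}

\begin{prop}\label{generic}
If the coefficients are generic, then $P$ has a certificate and $z_{n+1},\ldots,z_{2n-1}$ are nonzero.
\end{prop}

\begin{proof}
Let $\K_0=\Q(\alpha_0,\beta_0,\zeta)$. In the monomial basis of $\mathcal R$, the $z_i$ have coefficients in the polynomial ring $\K_0[\alpha_j,\beta_j:0<j<n]$. By \eqref{vanish}, the coefficient vectors of $z^{t^nA_+}$ and $z^{t^nA_-}$ are linearly dependent. Their $2\times2$ minors vanish, so they remain dependent under every specialization of this polynomial ring.

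Let $\eta$ be a sign vector. Specialize $(\alpha_j,\beta_j)$ to $(1,0)$ if $\eta_j=+$, and to $(0,1)$ if $\eta_j=-$. Then \eqref{zrec} becomes $z^{t^jU_{\eta_j}}=1$, and each $z_{n+j}$ becomes a Laurent monomial in $z_1,\ldots,z_{n-1}$. In particular, $z_{n+j}$ was nonzero before the specialization.

Moreover, $z^{t^nA}$ becomes $z^B$, where $B$ is the expansion of $t^nA\in\Lambda_\eta$ in the basis $t,\ldots,t^{n-1}$. This monomial is constant, so $B\in\Q A$. By Lemma \ref{linear}(1), \emph{every} sign vector has an adapted syzygy of degree $n$.

It remains to show that such a syzygy vanishes at each free index $j$. Let $\eta$ and $\eta'$ differ only at $j$, with $\eta_j=-$ and $\eta'_j=+$. Let $(f,g)$ and $(f',g')$ be syzygies of degree $n$ adapted to them, so that $g_j=f'_j=0$. Suppose that $(f_j,g'_j)\neq(0,0)$, and for $\lambda\neq0$ consider the syzygy
\[\sigma_\lambda=(f,g)-\lambda(f',g').\]
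Its coefficient in degree $j$ is $(f_j,-\lambda g'_j)\neq(0,0)$. In each degree other than $0,j,n$, at least one of its two components vanishes. By \eqref{ends}, its lowest and highest terms have degrees in $\{0,j,n\}$.

For $\lambda=1$, the lowest term has degree $j$, so $f_j=-g_j'\neq0$. For $\lambda=f_n/f'_n$, the highest term has degree $j$, so $f_j=-\lambda g'_j$. Hence $f_n/f_n'=1$, and both ends of $\sigma_1$ have degree $j$. This contradicts \eqref{ends}.
\end{proof}

\subsection{Arbitrary coefficients}\label{arbitrary}

When the coefficients cannot be specialized, we use valuations on $\mathcal R$ to select one monomial in each equation \eqref{zrec}.

For real numbers $X_i$, write $\langle f,X\rangle=\sum f_iX_i$. We extend any $X=(X_1,\ldots,X_{n-1})\in\R^{n-1}$ by the rule
\begin{equation}\label{trop}
X_j+X_{n+j}=\begin{cases}
\langle t^jA_-,X\rangle&\text{if }n-j\in L,\\
\langle t^jA_+,X\rangle&\text{if }n-j\in R,\\
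\min\big(\langle t^jA_+,X\rangle,\langle t^jA_-,X\rangle\big)&\text{if $j$ is free}.
\end{cases}
\end{equation}
If $j$ is free or $j=n$, put $Y_j=\langle t^jA,X\rangle$. None of these expressions involves $X_n$. Call $X$ \emph{general} if $\langle A,X\rangle=0$ and $X_1,\ldots,X_{n-1}$ span a $\Q$-vector space of dimension $n-2$.

\begin{lem}\label{tropical}
If $X$ is general, then some $Y_k$ is zero. For the least such $k$, the following hold.
\begin{enumerate}
\item $z_{n+j}\neq0$ for $0<j<k$.
\item There is an admissible syzygy $\sigma(X)$ of degree $k$, adapted to a sign vector $\eta$ in which $\eta_j$ is the sign of $-Y_j$ for all free $j<k$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\langle A,X\rangle=0$, we can give each monomial $z^B$ of $\mathcal R$ the weight $\langle B,X\rangle$. The least weight of a term defines a valuation $\nu$ on $\mathcal R$, which is trivial on $\K$ and has $\nu(z_i)=X_i$ for $0<i<n$.

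Compare \eqref{zrec} with \eqref{trop}. By induction, $z_{n+j}\neq0$ and $\nu(z_{n+j})=X_{n+j}$ as long as $Y_i\neq0$ for all free $i\leq j$. If this continues up to $j=n-1$, then \eqref{vanish} gives $Y_n=0$. So $k$ exists and (1) holds.

Choose $\eta$ as in (2). For $0<j<k$, equation \eqref{trop} reads $\langle t^jU_{\eta_j},X\rangle=0$, and it expresses $X_{n+j}$ in terms of earlier coordinates. Since $X$ is general, these relations and $A$ span all the $\Q$-linear relations among the $X_i$ with $0<i<n+k$ and $i\neq n$. As $Y_k=0$, the polynomial $t^kA$ is such a relation. Lemma \ref{linear}(1) now gives the syzygy. It is admissible because $k$ is free or equal to $n$.
\end{proof}

\begin{lem}\label{same}
If $\sigma(X)$ is the same syzygy $(f,g)$ of degree $n$ for all general $X$, then $(f,g)$ is a certificate.
\end{lem}

\begin{proof}
Otherwise, let $j$ be the least free index with $(f_j,g_j)\neq(0,0)$. Run \eqref{algorithm} for a sign vector $\eta$ to which $(f,g)$ is adapted. By Lemma \ref{linear}(2), we have $b_j\neq0$, and $b_i=0$ for all free $i<j$. So $B_j-A$ is a combination of the $t^iU_{\eta_i}$ with $i$ not free. By \eqref{trop},
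\[\langle B_j,X\rangle=\langle A,X\rangle\qquad\text{for all }X\in\R^{n-1}.\]

Each equation \eqref{trop} can be solved for its variable of lowest index. Hence the map $X\mapsto(X_i)_{j\leq i<n+j,\ i\neq n}$ is a bijection of $\R^{n-1}$, and it preserves the $\Q$-span of the coordinates.

Choose the $n-2$ numbers $X_i$ with $j<i<n+j$ and $i\neq n$ to be linearly independent over $\Q$. Since $b_j\neq0$, we can solve $\langle B_j,X\rangle=0$ for $X_j$, and the resulting point is general. Now $Y_j$ is a nonzero linear form in the chosen numbers, so it takes both signs at general points. Thus $(f,g)$ is adapted both to a sign vector with $\eta_j=+$ and to one with $\eta_j=-$. This gives $f_j=g_j=0$, a contradiction.
\end{proof}

\subsection{Nonresonant binomials}

The next lemma concerns only the polynomials $U_\pm$. It depends on the coefficients of $A_\pm$ being nonnegative.

\begin{lem}\label{positive}
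If $P$ is nonresonant, then any syzygy $(f,g)$ of degree $k\leq n$ that is adapted to a sign vector equals $(U_+,U_-)$.
\end{lem}

\begin{proof}
The rational function $\rho=f/U_+=g/U_-$ has no pole in $[0,\infty)$, since $P$ is nonresonant. Expand it as $\sum\rho_it^i$, with $\rho_0=1$ and $\rho_i=0$ for $i<0$. For $0<j<k$, condition \eqref{adapted} says that $\rho U_{\eta_j}$ has no term in $t^j$. So $\rho_j$ is the coefficient of $t^j$ in $\rho A_{\eta_j}$, and by induction
\begin{equation}\label{nonneg}
\rho_j\geq0\qquad\text{for all }j<k.
\end{equation}

We claim that there is a polynomial $W=W_0+\cdots+W_wt^w$, with $w\leq n-2$ and all $W_i>0$, such that $\rho W$ is a polynomial.

Suppose first that one of $U_\pm$, say $U=\sum u_it^i$, has a root $\lambda>0$. Write $U=(1-t/\lambda)C$. The numbers $C_i\lambda^i=\sum_{h\leq i}u_h\lambda^h$, for $0\leq i\leq n-1$, decrease weakly from $1$ to $-\lambda^n$. In particular, $C$ has a root $\mu>0$. Write $C=(1-t/\mu)W$, so that
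\[W_i\mu^i=\sum_{h\leq i}C_h\mu^h=-\sum_{h>i}C_h\mu^h\qquad(0\leq i\leq n-2).\]
The first expression is positive if $C_i\geq0$, and the second is positive if $C_i<0$. Since $\rho U$ is a polynomial and $\rho$ has no pole at $\lambda$ or $\mu$, the product $\rho W$ is a polynomial.

If neither of $U_\pm$ has a positive root, then $U_\pm(1)>0$, so $A_\pm(1)\leq1$. Hence $A$ has the form $\pm t^a$ or $\pm t^a(1-t)(1+t+\cdots+t^w)$. Since $\rho A=g-f$, we can take $W=1$ or $W=1+t+\cdots+t^w$, respectively. This proves the claim.

The polynomial $\rho W$ has degree $D=k-n+w\geq0$. Its coefficient in degree $D+1$ is
\[0=\sum_{i=0}^wW_i\,\rho_{D+1-i}.\]
Since $D+1<k$, every term is nonnegative by \eqref{nonneg}. Therefore $\rho_j=0$ for $k-n<j\leq D+1$. As $\rho_0=1$, this forces $k=n$. Then $\rho W$ has degree $w$ and is congruent to $W$ modulo $t^{w+1}$, so $\rho=1$.
\end{proof}

\subsection{Proofs of the classification theorems}

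\begin{proof}[Proof of Theorem \ref{coeffthm}(2) and (3)]
For (2), it is enough to show that $P$ has a certificate and that $z_{n+1},\ldots,z_{2n-1}$ are nonzero. Lemma \ref{gamma} then gives \eqref{coeff} for $m=0$, and shifting the indices gives it for all $m$.

For generic coefficients, we apply Proposition \ref{generic}. If $P$ is nonresonant, then every $\sigma(X)$ equals $(U_+,U_-)$ by Lemma \ref{positive}. If $P$ is nondegenerate, then every $\sigma(X)$ has degree $n$. Any two of them are proportional, since a combination of them has degree less than $n$, and so they are equal, since $f_0=1$. In both of these cases, Lemmas \ref{tropical}(1) and \ref{same} give what we need.

For (3), Lemma \ref{positive} shows that the only possible certificate is $(U_+,U_-)$. Now use Example \ref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{generic}. The proof of Theorem \ref{coeffthm}(1) constructs generic coefficients satisfying \eqref{coeff}, so (3) implies (1). Proposition \ref{seeds} is the equivalence of (3) and (4).
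\end{proof}

\begin{proof}[Proof of Corollary \ref{constantcor}]
For constant coefficients, \eqref{coeff} reads $\alpha^{g(1)}=\beta^{f(1)}$.

(1) Apply Theorem \ref{coeffthm}, noting that $U_\pm(1)=2-d_\pm$. If $\min(d_+,d_-)\leq1$, then one of $U_\pm$ is $1+t^n$ or $1+t^n-t^a$ with $0<a<n$. Neither has a positive root.

(2) By (1), the Laurent property forces $P$ to be resonant. Say the remaining exponent is $a_i$ with $i\in L$. By Descartes' rule of signs, the fixed polynomial $U_-$ has at most two positive roots $\lambda$. For each of them, the equation $U_+(\lambda)=0$ determines $a_i$.

(3) There are no free indices, so $P$ is nondegenerate and Theorem \ref{coeffthm} applies. If $P$ is irreducible, the proof of Proposition \ref{seeds} shows that its seed consists of binomials. Also $\widehat P_0=P_0$. So the last claim follows from Proposition \ref{seeds}.
\end{proof}

\section{Examples of Laurent binomials and seeds}\label{examples}

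\subsection{Proof of Theorem \ref{families}}

Treat $c$ and $T$ as independent variables for the moment, and put
\begin{align*}
G&=1-T-cT^2-T^3+T^4,\\
V_+&=1+cT^2+T^4+(c+1)T^5+(c+1)T^6+T^8+T^9,\\
V_-&=1+T+(c+1)T^3+(c+1)T^4+T^5+cT^7+T^9.
\end{align*}
Multiplying out gives $GV_\pm=1+T^{13}-A_\pm$. Therefore $f=(1-T^4)V_+$ and $g=(1-T^4)V_-$ satisfy $fU_-=gU_+$. Explicitly,
\begin{align*}
f&=1+cT^2+(c+1)T^5+T^6-cT^9-(c+1)T^{10}-T^{12}-T^{13},\\
g&=1+T+(c+1)T^3+cT^4-T^7-(c+1)T^8-cT^{11}-T^{13}.
\end{align*}

Now substitute $T=t^s$ and $c=c(t)$. Let $E$ be the support of $c$, so that $0\in E=-E$. Each coefficient of a power of $T$ in $A_\pm$ is supported in $(-s/2,s/2)$, and $A_+$ and $A_-$ involve different powers of $T$. So $A_+$ and $A_-$ have disjoint supports, contained in $\{1,\ldots,n-1\}$.

Since $c_0\geq2$, each of $c+1$, $c^2-2$, $c^2+2c+2$ and $c^2+2c-1$ is at least $c$, coefficient by coefficient. So each has nonnegative coefficients, and its support contains $E$. Thus $A_\pm$ define a binomial, with
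\begin{align*}
L&\supseteq\{s\}\cup\big(\{3s,4s,7s,8s,11s\}+E\big),\\
R&\supseteq\{12s\}\cup\big(\{2s,5s,6s,9s,10s\}+E\big).
\end{align*}
Comparing these sets with the formulas for $f$ and $g$ shows that $(f,g)$ is a certificate. Since $f(1)=g(1)=0$, Theorem \ref{coeffthm}(1) applies to all constant coefficients.

The binomial is irreducible because its monomials are coprime and $x_s$ has exponent $1$. It is not flip-symmetric because $s\in L$ and $n-s\in R$. Finally, the elements of $L$ at distance less than $s/2$ from $3s$ form the set $3s+E$. There are $2^{\lfloor(s-1)/4\rfloor}$ choices for $E$, and each arises from infinitely many $c$. \qed

\subsection{A jumping binomial}\label{jumping}

Let $n=7$ and $P=x_1x_3+x_4x_6$, one of the jumping polynomials of \cite{ach}. The index $2$ is free, and $B_2=t^2+t^3-t^6-t^8$ has $b_2=1$. So $P$ has no certificate, and no generic coefficients give the Laurent property.

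For $\alpha=\beta=1$, however, the recurrence implies
\[x_{m+7}(x_m+x_{m+9})=x_{m+3}(x_{m+1}+x_{m+10}).\]
As observed in \cite[\S7.2]{ach}, the quantity $J=(x_m+x_{m+9})/(x_{m+3}x_{m+4}x_{m+5}x_{m+6})$ is therefore independent of $m$. Taking $m=0$ shows that $J$ is a Laurent polynomial, and by induction so is every term. Hence the hypothesis in Theorem \ref{coeffthm}(2) cannot be dropped.

\subsection{A Gale--Robinson binomial}\label{galerobinson}

Let $n=7$ and $P=x_1x_6+x_3x_4$. Then $B_2=-t^2A$, so Proposition \ref{seeds} gives $P_5=P$. Since $P$ does not involve $x_5$, it follows that $\widehat P_0\neq P_0$. Correspondingly, for $\alpha=\beta=1$ the term $x_9$ is a multiple of $x_7$:
\[x_9=x_7\cdot\frac{x_0x_5+x_2x_3}{x_1x_2}.\]
This is a counterexample to the conjecture in \cite[\S2.3]{ach} that $\widehat P_0=P_0$ for every generated seed, and to the lemma that follows it there. It is the reason Theorem \ref{main} is stated in terms of pseudoperiod 1. The Laurent property of the flip-symmetric binomials is not affected, since it follows from Theorem \ref{coeffthm}(1).

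\end{document}
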